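# Unit vectors of small discrepancy, and the limits of omega results for random multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of unit vectors in Hilbert space whose sums over all progressions $\{d,2d,\dots,td\}\subseteq[1,N]$ have norm $O(\sqrt{\log N/\log\log N})$. The construction is unconditional. It shows that the rate $\sqrt{\log N}$, which Tao conjectured to be optimal in the vector-valued Erdős discrepancy problem, is not optimal for progressions in $[1,N]$. As an application we obtain a Gaussian sequence of variance one whose sums over these progressions are almost surely $o(\log N)$. We also treat the version in which $d$ is unrestricted, which concerns omega results for an arbitrary random completely multiplicative function. There, assuming polylogarithmic gaps between primes in progressions modulo $5$, we lower the exponent of $\log N$ from $1/2$ to $1/4+o(1)$.

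## 1. Introduction

Let $F$ be a function from $\mathbb N$ to a Hilbert space. Write
$$
\Sigma_F(d,x):=\sum_{n\le x,\ d\mid n}F(n),\qquad 
\mathcal D_N(F):=\max_{d\in\mathbb N,\ x\le N}\|\Sigma_F(d,x)\|^2 .
$$
Thus $\mathcal D_N(F)$ is the square of the discrepancy of $F$ on the homogeneous arithmetic progressions contained in $[1,N]$. We ask how small it can be when every $F(n)$ is a unit vector.

Two probabilistic examples motivate the question. If the $F(n)$ form a centred Gaussian process of variance one, then $\mathcal D_N(F)$ is the largest variance of a sum along such a progression. If $F(n)=g(n)$ is a random completely multiplicative function of modulus one, then
$$\mathcal D_N(F)=\max_{x\le N}\mathbb E\Big|\sum_{n\le x}g(n)\Big|^2 .$$

When the values of a random multiplicative function at the primes are independent signs, omega results for its partial sums are now well understood. Harper [6] obtained them from lower bounds for suprema of Gaussian processes, and later [7] found fluctuations of size $\sqrt x(\log\log x)^{1/4-\varepsilon}$. Durkan and Pearce-Crump [2] and Verreault [14] showed that the exponent $1/4$ is sharp.

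A lower bound for $\mathcal D_N$ is an omega result of a stronger kind, since it holds whatever the law of the function, or the covariance of the process, may be. Tao [13] proved that $\mathcal D_N(F)\to\infty$ for every sequence of unit vectors, which solved the discrepancy problem of Erdős [3]. Quantitative forms of his argument give very slowly growing bounds (see McNamara [10]). In the other direction, two sources of examples have been considered.

- One can fill in the zeros of a Dirichlet character, as in Borwein, Choi and Coons [1]. Let $\chi_3$ be the nonprincipal character modulo $3$, let $e_0,e_1,\dots$ be orthonormal, and put $F(3^vm)=\chi_3(m)e_v$ for $3\nmid m$. Each level $v$ contributes $O(1)$, and $\mathcal D_N(F)\asymp\log N$.
- One can try the general methods of discrepancy theory. These usually bound the discrepancy of every subset at once. That hereditary discrepancy is at least $N^{c/\log\log N}$ here, by Nikolov and Talwar [11].

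The first construction has been the best known (see Gowers [5] and [13, Example 1.5]). Tao conjectured in [13] that its discrepancy, of order $\sqrt{\log N}$, diverges as slowly as possible. One can read this conjecture for progressions $\{d,\dots,td\}$ with $td\le N$, or for $t\le N$ and arbitrary $d$. Both conventions occur in [13]. We disprove the first form unconditionally. We also show that no uniform lower bound of the second form holds if primes are well distributed in short intervals.

Our starting point is that an integer $n\le N$ can be highly divisible by $3$, but not by all small primes at once. So we superpose the constructions for many different primes, keeping only the first few levels of each. This gives vectors of small discrepancy, but with norms that are not exactly $1$. Dividing by the norm would lose control of the sums, and most of our work goes into supplying the missing mass exactly.

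To describe this, let $Q$ be a random positive integer taking finitely many values, and put $\delta_Q(n):=\mathbb P(Q\mid n)$. Writing $[\,\cdot\,,\cdot\,]$ for the least common multiple, we have
$$
\Sigma_{\delta_QF}(d,x)=\mathbb E\,\Sigma_F([d,Q],x),\qquad\text{and so}\qquad \mathcal D_N(\delta_QF)\le \mathcal D_N(F). \tag{1.1}
$$
Also $\delta_Q\delta_{Q'}=\delta_{[Q,Q']}$ for independent $Q,Q'$, and $\mathcal D_N(F\oplus F')\le\mathcal D_N(F)+\mathcal D_N(F')$. The missing mass will be the square of a function $\delta_Q$, and we will find strong cancellation in the expectation in (1.1).

Let $N$ be large, and set
$$
L=\log N,\qquad \lambda=\log L,\qquad P=L^2,\qquad J=\lceil3\lambda^3\rceil,\qquad M=\lfloor P/\lambda^5\rfloor .
$$
By the prime number theorem we can fix disjoint sets $\mathcal P_1,\dots,\mathcal P_J$, each consisting of $M$ primes in $(P,2P]$. Let $Q_1,\dots,Q_J$ be independent, with $Q_j$ uniform on $\mathcal P_j$. Put $\delta_j=\delta_{Q_j}$ and $m=\delta_1\cdots\delta_J$. All implicit constants in this paper are absolute.

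**Proposition 1 (Covering step).** *There are a random positive integer $A$, taking finitely many values, and a function $F^\circ$ from $\mathbb N$ to a real Hilbert space, such that*
$$
\|F^\circ(n)\|^2=1-\delta_A(n)^2m(n)^2\quad\text{for all }n,\qquad \mathcal D_N(F^\circ)\ll L/\lambda .
$$

The proof is in Section 2. It remains to find vectors of norm $\delta_A(n)m(n)$. We use the filled-in construction for one large prime modulus. Its own discrepancy is large, but it has few levels, and multiplication by $m$ makes each level cheap.

**Proposition 2 (Completion step).** *There is a function $B$ from $\mathbb N$ to the unit sphere of a real Hilbert space such that $\mathcal D_N(mB)\ll L/\lambda$.*

We prove this in Section 3. By (1.1), the function $F^\circ\oplus\delta_AmB$ takes unit values and has $\mathcal D_N\ll L/\lambda$. In Section 4 we join these functions for different $N$, and obtain our main result.

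**Theorem 1.** *There is a sequence $F(1),F(2),\dots$ of unit vectors in a real Hilbert space such that, for all $N\ge16$,*
$$
\max_{td\le N}\Big\|\sum_{j=1}^tF(jd)\Big\|\ll\sqrt{\frac{\log N}{\log\log N}} .
$$

Erdős and Graham [4] asked whether every sequence of signs has discrepancy $\gg\log N$. The Gaussian version of the modulo $3$ example has discrepancy of exactly this order. A Gaussian sequence can do better.

**Corollary 1.** *There is a centred Gaussian process $\{Z(n)\}_{n\in\mathbb N}$ with $\mathbb EZ(n)^2=1$ for all $n$ such that, almost surely, for all large $N$,*
$$
\max_{td\le N}\Big|\sum_{j=1}^tZ(jd)\Big|\ll\frac{\log N}{\sqrt{\log\log N}} .
$$

The Polymath5 project [12, 5] proposed proving lower bounds by exhibiting positive semidefinite forms. Theorem 1 limits what any such certificate can give.

**Corollary 2.** *Let $N\ge16$. Let $c_{t,d}\ge0$, for $td\le N$, have sum $1$, and let $b_1,\dots,b_N$ be real. If*
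$$\sum_{t,d} c_{t,d}(x_d+x_{2d}+\dots+x_{td})^2-\sum_n b_nx_n^2$$
*is positive semidefinite, then $\sum_n b_n\ll\log N/\log\log N$.*

Theorem 1 uses the restriction $td\le N$ in an essential way. By the Fourier reduction of Polymath5 (see [13, Section 2]), the problem with unrestricted $d$ is the problem for random completely multiplicative functions. In Section 5 we treat it by a different method, making small changes to the values of a modified character at large primes. Choosing the values at large primes to make a sum small is a familiar idea; see, for example, Klurman, Munsch and Sun [9].

**Theorem 2.** *Let $N$ be a large integer and $1\le G\le N$. Suppose that every interval $(y,y+G]\subseteq(0,N]$ contains a prime congruent to $1$, and a prime congruent to $2$, modulo $5$. Then there is a random completely multiplicative function $g$, with $|g(n)|=1$ for all $n$, such that*
$$
\sup_{d\in\mathbb N}\ \max_{t\le N}\ \mathbb E\Big|\sum_{j=1}^t g(jd)\Big|^2\ll\sqrt{\log N\cdot\log(G\log N)} .
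$$

The bound is $o(\log N)$ if $G=N^{o(1)}$. If $G$ is a power of $\log N$, as Cramér's model predicts, the discrepancy is $O((\log N\log\log N)^{1/4})$.

We should be clear about the limits of these results. The values of $G$ known unconditionally are powers of $N$, and for those Theorem 2 gives nothing new. The function $g$ depends on $N$. Neither theorem produces a sequence of signs, so the question of Erdős and Graham is not answered here. We also do not claim that either rate is the true one.

## 2. Proof of Proposition 1

### 2.1. Building blocks

For an odd prime $p$, define
$$
\Gamma_p(n):=\sqrt{2/p}\,\big(\sin(2\pi bn/p)\big)_{b\bmod p}\in\mathbb R^p .
$$
This is a unit vector if $p\nmid n$, and is zero otherwise. For $v\ge0$, put $\Gamma_{p,v}(n)=\Gamma_p(n/p^v)$ if $p^v\mid n$, and $\Gamma_{p,v}(n)=0$ otherwise. So $\|\Gamma_{p,v}(n)\|$ is the indicator of $p^v\,\|\,n$.

Let $e^*$ denote the integer $e$ with all factors of $p$ removed. If $p^{v+1}\mid e$, then $\Sigma_{\Gamma_{p,v}}(e,x)=0$. Otherwise the common multiples of $e$ and $p^v$ are the numbers $p^ve^*j$. Hence coordinate $b$ of $\Sigma_{\Gamma_{p,v}}(e,x)$ is
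$$
\sqrt{2/p}\ \,s_p\big(be^*,\lfloor x/(p^ve^*)\rfloor\big),\qquad s_p(n,T):=\sum_{j=1}^T\sin(2\pi nj/p). \tag{2.1}
$$
The sum $s_p(n,T)$ depends on $n$ only modulo $p$, and vanishes if $p\mid n$. For $0<|n|<p/2$,
$$
s_p(n,T)=\frac{\cos(\pi n/p)-\cos((2T+1)\pi n/p)}{2\sin(\pi n/p)},\qquad |s_p(n,T)|\le\frac p{2|n|}. \tag{2.2}
$$
For each $b\not\equiv0$, take representatives $n\equiv be^*$ and $n'\equiv be'^*$ in $(-p/2,p/2)$. We obtain
$$
\big|\langle\Sigma_{\Gamma_{p,v}}(e,x),\Sigma_{\Gamma_{p,v}}(e',x)\rangle\big|\le\frac p2\sum_{\substack{0<|n|,|n'|<p/2\\ ne'^*\equiv n'e^*\ (\mathrm{mod}\ p)}}\frac1{|nn'|}. \tag{2.3}
$$

By a *trial* we mean a probability vector $(w_p)$ on a finite set of odd primes, together with positive integers $k_p$. To a trial we attach the random integer $Q$ which equals $p^{k_p}$ with probability $w_p$, and the functions
$$
\Phi(n):=\bigoplus_p\bigoplus_{0\le v<k_p}\sqrt{w_p}\,\Gamma_{p,v}(n),\qquad
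\Psi(n):=\Phi(n)\oplus\bigoplus_p\sqrt{w_p}\,\mathbf 1_{p^{k_p}\mid n}\,\Phi(n).
$$
Then $\|\Phi(n)\|^2=1-\delta_Q(n)$, and so
$$
\|\Psi(n)\|^2=1-\delta_Q(n)^2. \tag{2.4}
$$
Apply (1.1) with the constant integers $p^{k_p}$. This shows that for any real function $a$ on $\mathbb N$,
$$
\mathcal D_N(a\Psi)\le2\,\mathcal D_N(a\Phi). \tag{2.5}
$$

### 2.2. The first trial

Let $\mathcal P_0$ be the set of primes in $(L^{3/4},L^{7/8}]$. By Mertens' theorem,
$$W:=\sum_{p\in\mathcal P_0}\frac{\log p}p=\frac\lambda8+O(1).$$
Put $D=4L/W\asymp L/\lambda$. Define a trial on $\mathcal P_0$ by
$$
w_p=\frac{\log p}{Wp},\qquad k_p=\lceil D/p\rceil .
$$
Then $D\le k_pp\le2D$, while $w_p\ll L^{-3/4}$ and $\log(p^{k_p})\ll L^{1/4}$.

Write $Q_0,\delta_0,\Phi_0,\Psi_0$ for the objects attached to this trial. For $n\le N^2$ we have
$$
\delta_0(n)=\sum_{p^{k_p}\mid n}\frac{\log p}{Wp}\le\frac1{WD}\sum_{p^{k_p}\mid n}k_p\log p\le\frac{\log n}{4L}\le\frac12. \tag{2.6}
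$$
This is the source of our saving: the factor $\lambda$ comes from the divergence of $\sum_p(\log p)/p$.

Put $I=\lceil\log_2P\rceil\ll\lambda$. We next show that multiplying by a power of $\delta_0$ reduces the cost of a trial, apart from a small error.

**Lemma 1.** *Let $\Phi$ be attached to any trial $(w_p,k_p)$ whose primes lie in $(L^{3/4},2P]$. For $0\le i\le I$,*
$$
\mathcal D_N(\delta_0^i\Phi)\ll\Big(\max_pk_pp\Big)\Big(2^{-i}+L^{1/4}\lambda^2\max_pw_p\Big).
$$

*Proof.* Fix $d,x\le N$. Let $dq$ be the least common multiple of $d$ and $i$ independent copies of $Q_0$. All prime factors of $q$ lie in $\mathcal P_0$, and $\log q\ll L^{1/4}\lambda$, so $q\le N$. If $q$ takes the value $e$, then all $i$ copies divide $de\le N^2$. So (2.6) gives
$$
\max_e\mathbb P(q=e)\le2^{-i}. \tag{2.7}
$$

Let $q'$ be an independent copy of $q$. By (1.1),
$$
\|\Sigma_{\delta_0^i\Phi}(d,x)\|^2=\sum_pw_p\sum_{v<k_p}\mathbb E\,\langle\Sigma_{\Gamma_{p,v}}(dq,x),\Sigma_{\Gamma_{p,v}}(dq',x)\rangle .
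$$
We apply (2.3). The congruence there becomes $nq'^*\equiv n'q^*\pmod p$, and this implies that $p$ divides $qq'(nq'-n'q)$. The last display is therefore at most
$$
\Big(\max_pk_pp\Big)\ \mathbb E\sum_{0<|n|,|n'|\le P}\frac1{|nn'|}\sum_{p\,\mid\, qq'(nq'-n'q)}w_p . \tag{2.8}
$$

Suppose first that $nq'\ne n'q$. Then $qq'|nq'-n'q|$ is a positive integer with logarithm $O(L^{1/4}\lambda)$. It has $O(L^{1/4})$ prime factors exceeding $L^{3/4}$. These terms contribute $O(L^{1/4}\lambda^2\max_pw_p)$ to the expectation in (2.8).

Now suppose that $nq'=n'q$. Write $q/q'=a/a'$ in lowest terms. Then $(n,n')=(ha,ha')$ for a nonzero integer $h$, and $a,a'$ are composed of primes in $\mathcal P_0$. We use $\sum_pw_p=1$, the bound (2.7) and Mertens' theorem. These terms contribute at most
$$
\sum_{h\ne0}\frac1{h^2}\sum_{a,a'}\frac{\mathbb P(q/q'=a/a')}{aa'}\le4\cdot2^{-i}\prod_{p\in\mathcal P_0}\Big(1-\frac1p\Big)^{-2}\ll2^{-i}.
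$$
This proves the lemma. ∎

### 2.3. Repeating the trials

For $1\le j\le J$, the random prime $Q_j$ comes from the trial on $\mathcal P_j$ with $w_p=1/M$ and $k_p=1$. Let $\Phi_j,\Psi_j$ be attached to that trial. Define
$$
F^\circ:=\bigoplus_{i=0}^{I-1}\delta_0^i\,\Psi_0\ \oplus\ \bigoplus_{j=1}^J\delta_0^I\,\delta_1\cdots\delta_{j-1}\,\Psi_j .
$$
By (2.4) the squared norms telescope, and
$$\|F^\circ(n)\|^2=1-\delta_0(n)^{2I}m(n)^2 .$$
Let $A$ be the least common multiple of $I$ independent copies of $Q_0$, so that $\delta_A=\delta_0^I$. This gives the first assertion of Proposition 1.

By (2.5) and Lemma 1, the first $I$ summands contribute
$$
\ll\sum_{i<I}D\big(2^{-i}+L^{-1/2}\lambda^2\big)\ll D
$$
to $\mathcal D_N(F^\circ)$. In each remaining summand we discard the factor $\delta_1\cdots\delta_{j-1}$ using (1.1), and then apply (2.5) and Lemma 1 with $i=I$. Together these summands contribute
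$$
\ll JP\big(2^{-I}+L^{1/4}\lambda^2/M\big)\ll L^{1/4}\lambda^{10}.
$$
Hence $\mathcal D_N(F^\circ)\ll L/\lambda$. ∎

## 3. Proof of Proposition 2

We will use repeatedly that an integer $1\le a\le N$ has at most $L$ prime factors exceeding $P$. Consequently
$$
\mathbb P(Q_j\mid a)\le L/M\le L^{-1/2}\qquad(1\le a\le N,\ 1\le j\le J). \tag{3.1}
$$

### 3.1. Choice of the modulus

Put $R=\exp(\lambda^3)$. The next lemma is an instance of Linnik's method of applying the large sieve to a high power of a character sum.

**Lemma 2.** *There is a prime $r\in(R,2R]$ such that $|\mathbb E\chi(Q_j)|\le1/4$ for every nonprincipal character $\chi$ modulo $r$ and every $1\le j\le J$.*

*Proof.* The multiplicative large sieve [8, Theorem 7.13] implies that, for any complex numbers $a_n$,
$$
\sum_{r\le X}\ \sum_{\chi\bmod r\text{ primitive}}\Big|\sum_{n\le Y}a_n\chi(n)\Big|^2\le(X^2+Y)\sum_{n\le Y}|a_n|^2 .
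$$
Let $h=\lceil\lambda^2\rceil$, so that $Y:=(2P)^h\ge R^2$. Let $a_n$ be the probability that a product of $h$ independent copies of $Q_j$ equals $n$. Then $\sum a_n^2\le\max a_n\le h!/M^h$. Taking $X=2R$, we get
$$
\sum_{\substack{R<r\le2R\\ r\text{ prime}}}\ \sum_{\chi\ne\chi_0}|\mathbb E\chi(Q_j)|^{2h}\le5\Big(\frac{2Ph}M\Big)^h=\exp\big(O(\lambda^2\log\lambda)\big).
$$
So the number of triples $(j,r,\chi)$ with $|\mathbb E\chi(Q_j)|>1/4$ is at most
$$J\,16^h\exp\big(O(\lambda^2\log\lambda)\big)=R^{o(1)}.$$
This is less than the number of primes in $(R,2R]$. ∎

Fix such an $r$, and define
$$
B:=\bigoplus_{v\ge0}\Gamma_{r,v}.
$$
Every $B(n)$ is a unit vector. From now on $e^*$ denotes $e$ with its factors of $r$ removed.

### 3.2. Preliminary calculations

Fix $d,x\le N$. Put $u_j=Q_j$ if $Q_j\nmid d$, and $u_j=1$ otherwise. Write
$$
q=u_1\cdots u_{J-1},\qquad u=u_J,\qquad q_{\max}=(2P)^J=\exp(O(\lambda^4)).
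$$
The sets $\mathcal P_j$ are disjoint, so $[d,Q_1,\dots,Q_J]=dqu$. The variables $q$ and $u$ are independent and coprime to $r$, and $q\le q_{\max}$.

By Lemma 2 and (3.1), $|\mathbb E\chi(u_j)|\le1/2$ for each nonprincipal $\chi$ modulo $r$. Also $2^{-(J-1)}\le r^{-2}$. Orthogonality of characters gives
$$
\Big|\mathbb P(q\equiv c\bmod r)-\frac1{r-1}\Big|\le r^{-2}\qquad(c\not\equiv0). \tag{3.2}
$$
In particular every residue class has probability at most $2/r$.

Each $u_j$ takes each of its values with probability at most $1/2$, and $q$ determines $u_1,\dots,u_{J-1}$. So an independent copy $q'$ of $q$ satisfies
$$
\mathbb P(q=q')\le r^{-2},\qquad \mathbb P(q\equiv q'\bmod r)\le2/r. \tag{3.3}
$$

Let $Y_v=\Sigma_{m\Gamma_{r,v}}(d,x)$, so that $\|\Sigma_{mB}(d,x)\|^2=\sum_v\|Y_v\|^2$. Put $y=y_v=x/(r^vd^*)$. If $r^{v+1}\mid d$ or $y<1$, then $Y_v=0$.

For the other levels we use (1.1) and (2.1), and apply Jensen's inequality in $u$. For fixed $u$, multiplication by $d^*u$ permutes the nonzero residues $b$. This gives
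$$
\|Y_v\|^2\le\mathbb E_u\,\frac2r\sum_{b\not\equiv0}\big|\mathbb E_q\,s_r(bq,T)\big|^2,\qquad T:=\Big\lfloor\frac y{uq}\Big\rfloor . \tag{3.4}
$$
By (2.2) and (3.2), the inner expectation is $O(\log r)$. Thus every level satisfies
$$
\|Y_v\|^2\ll\log^2r\ll\lambda^6. \tag{3.5}
$$
There can be about $L/\log r$ levels, so (3.5) is not sufficient. We improve it by showing that the cutoff $T$ is not concentrated modulo $r$.

### 3.3. The estimate for a single level

**Lemma 3.** *If $y_v>r\,q_{\max}^2$, then $\|Y_v\|^2\ll\lambda^2$.*

*Proof.* Put $K=L^3$, and let $n$ be the representative of $bq$ in $(-r/2,r/2)$. Using (2.2), write
$$
s_r(bq,T)=\mathbf 1_{|n|\le K}\,s_r(n,T)+\mathbf 1_{|n|>K}\,\frac{\cot(\pi n/r)}2-\mathbf 1_{|n|>K}\,\frac{\cos((2T+1)\pi n/r)}{2\sin(\pi n/r)} .
$$

By (2.2) and (3.2), the expectation over $q$ of the first term is $O(\log K)=O(\lambda)$. The second term is odd in $n$. Its expectation would vanish if $q$ were uniform on the nonzero residues, so by (3.2) it is $O(r^{-1}\log r)$. These two terms contribute $O(\lambda^2)$ to (3.4).

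Let $Z_b$ be the expectation over $q$ of the third term. Write $\mathrm e(\theta)=e^{2\pi i\theta}$, and define
$$
\phi(c,n):=\mathbb E_q\big[\mathbf 1_{q\equiv c\ (\mathrm{mod}\ r)}\,\mathrm e(nT/r)\big].
$$
Let $\bar b$ be the inverse of $b$ modulo $r$. By the Cauchy–Schwarz inequality,
$$
|Z_b|^2\le\Big(\sum_{K<|n|<r/2}\frac r{4|n|}\,|\phi(n\bar b,n)|\Big)^2\ll r^2\log r\sum_{K<|n|<r/2}\frac{|\phi(n\bar b,n)|^2}{|n|}.
$$
Put $T'=\lfloor y/(uq')\rfloor$, with the same $u$, and put $\theta=(T-T')/r$. Then
$$
\sum_{b\not\equiv0}|\phi(n\bar b,n)|^2=\mathbb E_{q,q'}\big[\mathbf 1_{q\equiv q'}\,\mathrm e(n\theta)\big].
$$
This quantity is real and even in $n$. It follows that
$$
\frac2r\sum_{b\not\equiv 0}|Z_b|^2\ll r\log r\ \,\mathbb E_{q,q'}\Big[\mathbf 1_{q\equiv q'}\Big|\sum_{K<n<r/2}\frac{\mathrm e(n\theta)}n\Big|\Big]. \tag{3.6}
$$

Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. The sum over $n$ in (3.6) always has modulus at most $\log r$. By partial summation its modulus is also at most $1/(2K\|\theta\|)$, and this is at most $5/L$ unless $\|\theta\|<1/(10P)$.

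We claim that for any fixed values $q\ne q'$,
$$
\mathbb P_u\big(\|\theta\|<1/(10P)\big)\le2L^{-1/2}. \tag{3.7}
$$
To see this, put
$$
\Delta=\frac yr\Big(\frac1q-\frac1{q'}\Big),
$$
and let $\Delta_0$ be an integer nearest to $\Delta$. Neither number depends on $u$. Since $r\,q_{\max}^2<y\le N$, we have $1<|\Delta|\le N/r$, and so $1\le|\Delta_0|\le N$.

Now $|\theta-\Delta/u|<1/r$ and $u\le2P$. If $\|\theta\|<1/(10P)$, there is therefore an integer $a$ with
$$
|\Delta-ua|<2P\Big(\frac1{10P}+\frac1r\Big)<\frac12 .
$$
This forces $\Delta_0=ua$. By the definition of $u$, the prime $Q_J$ then divides either $d$ or $\Delta_0$. So (3.7) follows from (3.1).

Finally we average (3.6) over $u$, using (3.3) and (3.7). The result is
$$
\ll r\log r\,\Big(\frac1{Lr}+\frac{\log r}{L^{1/2}\,r}+\frac{\log r}{r^2}\Big)\ll1 .
$$
The lemma follows. ∎

### 3.4. Summing over the levels

The numbers $y_v$ form a geometric progression with ratio $1/r$, and $y_0\le N$. So at most $1+L/\lambda^3$ levels have $y_v\ge1$. Of these, only $O(1+\log q_{\max}/\log r)=O(\lambda)$ have $y_v\le r\,q_{\max}^2$.

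We use (3.5) for those few levels, and Lemma 3 for the rest. This gives
$$
\|\Sigma_{mB}(d,x)\|^2\ll\lambda^7+\Big(1+\frac L{\lambda^3}\Big)\lambda^2\ll\frac L\lambda ,
$$
uniformly for $d,x\le N$. ∎

## 4. Application to infinite sequences and Gaussian processes

*Proof of Theorem 1.* Put $N_h=\exp(2^h)$, and let $h_0$ be a large constant. For each $h>h_0$, Propositions 1 and 2 with $N=N_h$ supply the function
$$F_h=F^\circ\oplus\delta_AmB .$$
It takes unit values. By (1.1), it satisfies $\mathcal D_{N_h}(F_h)\ll2^h/h$.

Place the $F_h$ in mutually orthogonal spaces. Define $F(n)=F_h(n)$ for $N_{h-1}<n\le N_h$, and let $F(n)$ be any fixed unit vector for $n\le N_{h_0}$. The contribution of $(N_{h-1},N_h]$ to $\Sigma_F(d,x)$ is a difference of two sums $\Sigma_{F_h}(d,\cdot)$, both with endpoints at most $N_h$. So if $N_{H-1}<N\le N_H$, then
$$
\mathcal D_N(F)\ll1+\sum_{h_0<h\le H}\frac{2^h}h\ll\frac{2^H}H\ll\frac{\log N}{\log\log N}. \qquad∎
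$$

*Proof of Corollary 1.* Let $Z$ be the centred Gaussian process with $\mathbb EZ(n)Z(n')=\langle F(n),F(n')\rangle$, where $F$ is as in Theorem 1. There are at most $N^2$ pairs $(t,d)$ with $td\le N$. Each corresponding sum is Gaussian, with variance at most $\mathcal D_N(F)$.

By a union bound, the probability that one of these sums exceeds $\sqrt{8\,\mathcal D_N(F)\log N}$ in absolute value is at most $2N^{-2}$. The first Borel–Cantelli lemma completes the proof. ∎

*Proof of Corollary 2.* Evaluate the form at each coordinate of $(F(1),\dots,F(N))$ in an orthonormal basis, and add. Since $\|F(n)\|=1$, we obtain
$$\sum_nb_n\le\sum_{t,d}c_{t,d}\,\|\Sigma_F(d,td)\|^2\le\mathcal D_N(F). \qquad∎$$

## 5. Application to random multiplicative functions

We now prove Theorem 2. Only the notation $L=\log N$ is retained from the earlier sections.

### 5.1. The initial function

Set
$$
H=8GL^2,\qquad K=\big\lceil\exp\sqrt{L\log H}\,\big\rceil .
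$$
Let $q=5^J$ be the least power of $5$ exceeding $2K^2H$. Since $\log H\ll L$, we have
$$J\ll\sqrt{L\log H}\ll\sqrt{L\log(GL)} .$$

Let $\chi$ be the character modulo $5$ with $\chi(2)=i$. Let $\omega$ be a uniformly random $J$th root of unity. Define a completely multiplicative function $g_0$ by $g_0(5)=\omega$, and $g_0(p)=\chi(p)$ for $p\ne5$. Put
$$
S_0(x):=\sum_{n\le x,\ q\nmid n}g_0(n)=\sum_{v=0}^{J-1}\omega^v\sum_{n\le x/5^v}\chi(n).
$$
The powers $\omega^0,\dots,\omega^{J-1}$ are orthonormal, and the partial sums of $\chi$ have modulus at most $\sqrt2$. Hence $\mathbb E|S_0(x)|^2\le2J$.

It therefore suffices to find, for each value of $\omega$, a completely multiplicative $g$ of modulus one with
$$
\sum_{n\le x}g(n)=S_0(x)+O(1)\qquad(x\le N). \tag{5.1}
$$
The difference $d$ in Theorem 2 then plays no role, since $g(jd)=g(d)g(j)$. If $q\ge N$ we can take $g=g_0$, so assume that $q<N$.

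### 5.2. The correction at large primes

Put $T_\ell=qK^\ell$ and $\beta_\ell=2H^\ell/q$. If $T_\ell<N$, then $\ell\le L/\log K$, and so $H^\ell\le K$. It follows that
$$
5KGL\,\beta_\ell\le1/L. \tag{5.2}
$$

We construct completely multiplicative functions $g_\ell$ of modulus one by induction. The function $g_\ell$ will agree with $g_0$ at all primes outside $(q,T_\ell]$, and will satisfy
$$
|g_\ell(p)-g_0(p)|\le\beta_\ell/(4L)\qquad\text{for all primes }p. \tag{5.3}
$$

Suppose that $g_\ell$ has been constructed and that $T_\ell<N$. Write
$$
E_\ell(x):=\sum_{n\le x}g_\ell(n)-S_0(x)=\sum_{n\le x,\ q\mid n}g_0(n)+\sum_{n\le x}\big(g_\ell(n)-g_0(n)\big).
$$
An integer $n\le N$ has at most $2L$ prime factors, counted with multiplicity. So by (5.3), the terms of the last sum have modulus at most $\beta_\ell/2$.

Interpolate the first sum on the right linearly between multiples of $q$, and the second linearly between integers. This gives a function $\widetilde E_\ell$ on $[0,N]$ with Lipschitz constant at most $\beta_\ell$. It differs from $E_\ell$ by at most $2$, and equals $E_\ell$ at multiples of $q$.

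Let $T=\min(T_{\ell+1},N)$. Define $U(x)=0$ for $x\le T_\ell$, and
$$U(x)=E_\ell(T_\ell)-\widetilde E_\ell(x)\qquad(T_\ell\le x\le T).$$
Then put
$$
V(x):=\sum_{k\le K}\mu(k)g_0(k)\,U(x/k),
$$
where $\mu$ is the Möbius function. The function $V$ vanishes for $x\le T_\ell$. Its Lipschitz constant is at most $\beta_\ell(1+\log K)\le L\beta_\ell$. Since $U(x/n)=0$ whenever $n\ge K$ and $x\le T$, Möbius inversion gives
$$
\sum_{n\le K}g_0(n)V(x/n)=U(x)\qquad(x\le T). \tag{5.4}
$$

We now reproduce $V$ by changing values at primes. The map
$$
(\theta,\theta')\longmapsto(e^{i\theta}-1)+i(e^{i\theta'}-1)=i\theta-\theta'+O(\theta^2+\theta'^2)
$$
is a local diffeomorphism from $\mathbb R^2$ to $\mathbb C$ at the origin. So every sufficiently small $\zeta\in\mathbb C$ is the image of a point with $|\theta|,|\theta'|\le2|\zeta|$.

Split $(T_\ell,T]$ into consecutive intervals of length $G$, with one shorter interval left over at the end. In each full interval choose primes $p\equiv1$ and $p'\equiv2\pmod5$. Let $\zeta$ be the increment of $V$ across that interval. Then $|\zeta|\le GL\beta_\ell$, which is small by (5.2). With $\theta,\theta'$ as above, set
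$$
g_{\ell+1}(p)=e^{i\theta},\qquad g_{\ell+1}(p')=ie^{i\theta'} .
$$
At all other primes let $g_{\ell+1}=g_\ell$. Each change has size at most $2GL\beta_\ell=\beta_{\ell+1}/(4L)$, so (5.3) holds for $\ell+1$.

### 5.3. The resulting partial sums

Consider the function
$$
\widehat V(x):=\sum_{T_\ell<p\le x}\big(g_{\ell+1}(p)-g_0(p)\big).
$$
It agrees with $V$ for $x\le T_\ell$, and at the ends of the full intervals. Hence $|\widehat V(x)-V(x)|\le5GL\beta_\ell$ for all $x\le T$.

An integer up to $T$ has at most one prime factor exceeding $T_\ell$, counted with multiplicity. If it has one, the cofactor is less than $K\le q$, and so $g_0$, $g_\ell$ and $g_{\ell+1}$ agree at the cofactor. By (5.2) and (5.4), for $T_\ell\le x\le T$ we therefore have
$$
\begin{aligned}
E_{\ell+1}(x)&=E_\ell(x)+\sum_{n\le K}g_0(n)\widehat V(x/n)\\
&=E_\ell(T_\ell)+\big(E_\ell(x)-\widetilde E_\ell(x)\big)+O(1/L).
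\end{aligned}
$$
The bracket has modulus at most $2$. If $T_{\ell+1}\le N$, it vanishes at $x=T_{\ell+1}$, which is a multiple of $q$. So in that case
$$E_{\ell+1}(T_{\ell+1})=E_\ell(T_\ell)+O(1/L).$$

There are $O(L)$ steps, and $|E_0(x)|\le1$ for $x\le T_0$. Later steps do not alter the values at earlier integers. The last function $g_\ell$ constructed therefore satisfies (5.1), and Theorem 2 follows. ∎

## References

[1] P. Borwein, S. K. K. Choi and M. Coons. Completely multiplicative functions taking values in $\{-1,1\}$. *Trans. Amer. Math. Soc.* **362** (2010), 6279–6291.

[2] B. Durkan and A. Pearce-Crump. A sharp almost sure upper bound for partial sums of random multiplicative functions. arXiv:2607.29429.

[3] P. Erdős. Some unsolved problems. *Michigan Math. J.* **4** (1957), 291–300.

[4] P. Erdős and R. L. Graham. *Old and New Problems and Results in Combinatorial Number Theory.* Monographies de L'Enseignement Mathématique 28, Geneva, 1980.

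[5] W. T. Gowers. Erdős and arithmetic progressions. arXiv:1509.03421.

[6] A. J. Harper. Bounds on the suprema of Gaussian processes, and omega results for the sum of a random multiplicative function. *Ann. Appl. Probab.* **23** (2013), 584–616.

[7] A. J. Harper. Almost sure large fluctuations of random multiplicative functions. arXiv:2012.15809.

[8] H. Iwaniec and E. Kowalski. *Analytic Number Theory.* Amer. Math. Soc. Colloquium Publications 53, 2004.

[9] O. Klurman, M. Munsch and Y.-C. Sun. Small values of signed harmonic sums and logarithmic means of multiplicative functions. arXiv:2605.04694.

[10] R. McNamara. *Dynamical Methods for the Sarnak and Chowla Conjectures.* Ph.D. thesis, UCLA, 2021.

[11] A. Nikolov and K. Talwar. On the hereditary discrepancy of homogeneous arithmetic progressions. *Proc. Amer. Math. Soc.* **143** (2015), 2857–2863.

[12] D. H. J. Polymath. The Erdős discrepancy problem (Polymath5). Online project, 2010.

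[13] T. Tao. The Erdős discrepancy problem. *Discrete Analysis* 2016:1. arXiv:1509.05363.

[14] W. Verreault. Almost sure upper bound for sums of random multiplicative functions and critical chaos. arXiv:2608.21354.
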